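\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\allowdisplaybreaks[2]
\title[Constant mean curvature and constant scalar curvature]
{Rigidity of complete hypersurfaces with constant mean curvature and constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X:M^n\to\R^{n+1}$ be a complete immersed hypersurface whose mean
curvature and scalar curvature are constant. In every dimension, we show
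that $X(M)$ is a hyperplane, a round sphere or a generalized cylinder if $M$
has at most Euclidean volume growth, or if $X(M)$ lies in a half-space.
As a consequence, a closed minimal hypersurface of the unit sphere with
constant squared norm $S$ of the second fundamental form satisfies
$S\le C(n)\Vol(M)^2$. We also show that a complete self-expander with
constant $S$ is a hyperplane. This holds for $n=3$ with no further
hypothesis, and for every $n$ under Euclidean volume growth. A related
theorem is proved for translating solitons.
\end{abstract}
\maketitle

\section{Introduction and main results}

All hypersurfaces below are smooth, immersed and connected, have no
boundary, and have dimension $n\ge2$. For $X:M^n\to\R^{n+1}$, let $N$ be a
unit normal, $h$ the shape operator and $\lambda_1,\ldots,\lambda_n$ its
eigenvalues. Put
\[
 H=\sum_i\lambda_i,\qquad S=\sum_i\lambda_i^2,\qquad f_3=\sum_i\lambda_i^3 .
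\]
The scalar curvature equals $H^2-S$. Both $H$ and $S$ are constant on
\begin{equation}\label{standard}
 \R^n,\qquad S^n(\rho),\qquad S^k(\rho)\times\R^{n-k}\quad(1\le k\le n-1).
\end{equation}
The converse is a long-standing question. It is the Euclidean counterpart
of the strong form of Chern's conjecture.

\begin{problem}
Is the image of a complete hypersurface of $\R^{n+1}$ with constant mean
curvature and constant scalar curvature congruent to one of
\eqref{standard}?
\end{problem}

Nomizu--Smyth \cite{NS} gave an affirmative answer for nonnegative
sectional curvature; see also Cheng--Yau \cite{CY}. Okumura \cite{Okumura}
treated the range $S<H^2/(n-1)$. Fontenele--N\'u\~nez \cite{FN} proved that
the sphere is the only example with bounded image. When $H\ne0$, these
hypersurfaces are of null $2$-type in the sense of B.-Y.~Chen, so the
problem also belongs to his classification program \cite{Chen}.

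In low dimensions more is known. The case $n=2$ is elementary, and
Cheng--Wan \cite{ChengWan} solved the case $n=3$. N\'u\~nez \cite{Nunez}
obtained partial results for $n=4,5$ under hypotheses which include a lower
bound on the scalar curvature. For recent local results we refer to
\cite{CCL}.

There is a parallel problem for self-shrinkers with constant $S$. It was
solved for $n=3$ by Fu--Yang \cite{FY} and Guan--Zhao \cite{GZ}.
Recently, Cheng--Li--Wei \cite{CLW} solved it in all dimensions under two
additional hypotheses: constant $f_3$ and sub-exponential volume growth.
They contract the Hessian of $H$ once with the metric and once with $h$, and
combine the two equations so that only $|\nabla h|^2$ survives. A
self-shrinker with $\nabla h\ne0$ is then forced to have large volume. They
also study limiting configurations at infinity. We carry these ideas over to
the Problem, where it turns out that no hypothesis on $f_3$ is needed.

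Let $B_r(p)$ be the intrinsic ball of radius $r$ about $p\in M$, and let
$V_p(r)$ be its volume. Our main result is the following.

\begin{theorem}\label{thm:cmc}
Let $X:M^n\to\R^{n+1}$ be a complete hypersurface with constant mean
curvature and constant scalar curvature. Assume one of the following:
\begin{enumerate}
\item[(i)] $\displaystyle\liminf_{r\to\infty}V_p(r)/r^{n+1}=0$ for some
$p\in M$;
\item[(ii)] $\R^{n+1}\setminus X(M)$ contains balls of arbitrarily large
radius.
\end{enumerate}
Then $X(M)$ is congruent to one of \eqref{standard}.
\end{theorem}

\begin{remark}
Condition (i) holds under Euclidean volume growth, intrinsic or extrinsic,
and in particular under nonnegative Ricci curvature. Condition (ii) holds if
$X(M)$ lies in a half-space. Thus the Problem is settled for these classes
in every dimension, and Theorem~\ref{thm:cmc} contains the results of
\cite{NS} and \cite{FN} quoted above.

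We do not solve the Problem without any global hypothesis. A counterexample
would have to pass within a fixed distance of every point of $\R^{n+1}$.
Our argument does not exclude, for instance, one that is invariant under a
lattice of rank $n+1$.
\end{remark}

Neither curvature assumption can be dropped.

\begin{example}
For $n\ge3$ there are periodic rotational hypersurfaces, other than
cylinders, with constant mean curvature \cite{HY}. There are also such
hypersurfaces with constant scalar curvature \cite{Leite}. All of them
satisfy both {\rm(i)} and {\rm(ii)}.
\end{example}

One of Chern's problems asks whether closed minimal hypersurfaces of the
unit sphere with constant $S$ satisfy $S\le c(n)$; see the list in
\cite{CLWscalar}. Theorem~\ref{thm:cmc} reduces this question to a bound on
the volume.

\begin{theorem}\label{thm:sphere}
There is a constant $C(n)$ with the following property. If
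$X:M^n\to S^{n+1}(1)$ is a complete minimal hypersurface with constant
$S>0$, then every point of $S^{n+1}(1)$ is within distance $C(n)/\sqrt S$
of $X(M)$. If $M$ is closed, then
\[
 S\le C(n)\Vol(M)^2 .
\]
\end{theorem}

We next consider \emph{self-expanders}, defined by $H=\langle X,N\rangle$.
Their rigidity under constant $S$ was studied by Ancari--Cheng \cite{AC}.
In $\R^4$, Li--Wei \cite{LW} classified the complete ones with constant $S$
and constant $f_3$; see also the account in \cite{LQ}. We remove the
assumption on $f_3$, and we treat all dimensions under a growth condition.

\begin{theorem}\label{thm:expander}
Let $X:M^n\to\R^{n+1}$ be a complete self-expander with constant $S$.
Assume that $n\le3$, or that for some $p\in M$
\begin{equation}\label{expander-growth}
 \liminf_{r\to\infty}\frac{\log V_p(r)}{\log r}\le n .
\end{equation}
Then $X(M)$ is a hyperplane through the origin.
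\end{theorem}

A \emph{translating soliton} satisfies $H=\langle w,N\rangle$ for a fixed
unit vector $w$. Complete ones with constant $S$ in $\R^3$ were classified
in \cite{LQL}; related results in $\R^4$ appear in \cite{LX}.

\begin{theorem}\label{thm:translator}
Let $X:M^n\to\R^{n+1}$ be a complete translating soliton with constant $S$.
Assume one of the following:
\begin{enumerate}
\item[(i)] there is a constant $C$ with $V_p(r)\le Cr^n$ for all $p\in M$
and $r>0$;
\item[(ii)] $n\le4$, and $r^{-1}\log V_p(r)\to0$ as $r\to\infty$ for some
$p\in M$.
\end{enumerate}
Then $X(M)$ is a hyperplane parallel to $w$.
\end{theorem}

\begin{remark}
Finite entropy implies \eqref{expander-growth} and condition (i) of
Theorem~\ref{thm:translator}. Hence self-expanders and translating solitons
with finite entropy and constant $S$ are flat in every dimension.
\end{remark}

Section~\ref{sec:prelim} collects the basic identities and a compactness
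theorem. In Section~\ref{sec:cmc}, we prove Theorem~\ref{thm:cmc} by showing
that a harmonic map attached to $M$ spreads in every direction unless
$\nabla h=0$. Section~\ref{sec:sphere} deduces Theorem~\ref{thm:sphere} by
rescaling. Sections~\ref{sec:expander} and~\ref{sec:translator} prove
Theorems~\ref{thm:expander} and~\ref{thm:translator} by means of divergence
identities and limits at infinity.

\section{Preliminaries and notation}\label{sec:prelim}

Passing to a double cover preserves the image and at most doubles $V_p(r)$.
We may therefore assume that $N$ is globally defined.

\subsection{Notation and basic identities}
Let $e_1,\ldots,e_n$ be a local orthonormal frame. We write $h_{ijl}$ and
$h_{ijlm}$ for the components of $\nabla h$ and $\nabla^2h$. By the Codazzi
equation, $h_{ijl}$ is totally symmetric. For a function or a tensor $u$,
put
\[
 \Delta u=\sum_iu_{,ii},\qquad \Box u=\sum_{i,j}h_{ij}u_{,ij}.
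\]
Thus $H\Delta-\Box$ is the operator of Cheng--Yau \cite{CY}. For
$a\in\R^{n+1}$, we denote by $a^\top$ its tangential part.

The formulas of Gauss and Weingarten give
\[
 X_{,ij}=h_{ij}N,\qquad N_{,i}=-\sum_lh_{il}e_l,\qquad
 N_{,ij}=-\sum_lh_{ijl}e_l-(h^2)_{ij}N .
\]
Contracting with $\delta_{ij}$ and with $h_{ij}$, we find
\begin{equation}\label{XN}
\begin{aligned}
 \Delta X&=HN,&\qquad \Delta N&=-\nabla H-SN,\\
 \Box X&=SN,&\qquad \Box N&=-\tfrac12\nabla S-f_3N .
\end{aligned}
\end{equation}
The Ricci identity and the equations of Gauss and Codazzi imply
\[
 h_{ijlm}=h_{lmij}+(h^2)_{ij}h_{lm}-(h^2)_{lm}h_{ij}
          +(h^2)_{lj}h_{im}-(h^2)_{im}h_{lj}.
\]
Its contractions with $\delta_{lm}$ and with $h_{lm}$ are
\begin{align}
 \Delta h_{ij}&=H_{,ij}+H(h^2)_{ij}-Sh_{ij},\label{Deltah}\\
 \Box h_{ij}&=\tfrac12S_{,ij}-\sum_{l,m}h_{lmi}h_{lmj}
              +S(h^2)_{ij}-f_3h_{ij}.\label{Boxh}
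\end{align}
If $S$ is constant, then \eqref{Deltah} yields the Simons identity
\begin{equation}\label{simons}
 |\nabla h|^2=S^2-Hf_3-\Box H .
\end{equation}
We use the classical fact that the image of a complete hypersurface of
$\R^{n+1}$ with $\nabla h\equiv0$ is congruent to one of \eqref{standard};
see \cite{Lawson}.

\subsection{Limiting hypersurfaces}

\begin{lemma}\label{lem:bounds}
Let $M$ be a complete hypersurface with constant $S$ of one of the following
kinds: a hypersurface of $\R^{n+1}$ with constant $H$, a translating soliton,
a self-expander, or a minimal hypersurface of $S^{n+1}(\rho)$ with
$\rho\ge1$. Then there are constants $C_m=C_m(n,S)$ and $v=v(n,S)>0$ such
that
\begin{equation}\label{bounds}
 |\nabla^mh|\le C_m\quad(m\ge0),\qquad v\le V_q(1)\le v^{-1}\quad(q\in M).
\end{equation}
\end{lemma}
\begin{proof}
Each point has a neighborhood which is a graph over a tangent disc of
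uniform radius, with uniformly bounded $C^2$ norm. This gives the lower
volume bound. The upper bound follows from the Gauss equation and Bishop's
theorem.

Except for self-expanders, the graph solves a quasilinear elliptic equation
whose coefficients are uniformly smooth, and the Schauder estimates bound
$\nabla^mh$. For a self-expander, $\sqrt{2t}\,X$ is a mean curvature flow up
to reparametrization, with squared curvature $S/(2t)$. We apply the interior
estimates of Ecker--Huisken \cite{EH} to local graphs of this flow for
$\frac14\le t\le\frac12$.
\end{proof}

\begin{theorem}[{see \cite{Smith}}]\label{thm:compact}
Let $X_\nu:(M_\nu,p_\nu)\to\R^d$ be complete pointed immersions of the same
dimension. Suppose that $X_\nu(p_\nu)$ is bounded and that, for each $m\ge0$,
the $m$-th covariant derivatives of the second fundamental forms are
uniformly bounded. After passing to a subsequence, there are a complete
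connected pointed immersion $X_\infty:(M_\infty,p_\infty)\to\R^d$, open sets
$U_\nu$ exhausting $M_\infty$, and embeddings $\phi_\nu:U_\nu\to M_\nu$ with
$\phi_\nu(p_\infty)=p_\nu$, such that $X_\nu\circ\phi_\nu\to X_\infty$
smoothly on compact sets.
\end{theorem}

By a \emph{limit} of $(M_\nu,p_\nu)$ we mean such a limit of the translated
immersions $X_\nu-X_\nu(p_\nu)$. Tensors on $M_\nu$ are pulled back by
$\phi_\nu$. The subscript $\infty$ is omitted from the curvature quantities
of a limit.

\subsection{Volume growth}
The following standard estimate converts a lower bound on a divergence into
volume growth, as in \cite[Section~5]{CLW}.

\begin{lemma}\label{lem:flux}
Let $Z$ be a smooth vector field on a complete manifold. Suppose that
$|Z|\le\beta(r)$ on $B_r(p)$ for all $r$, where $\beta$ is continuous. Then
\[
 \int_{B_r(p)}\Div Z\,d\mu\le\beta(r)V_p'(r)
 \qquad\text{for almost every }r>0 .
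\]
\end{lemma}
\begin{proof}
Let $\eta$ equal $1$ on $B_r(p)$ and $0$ outside $B_{r+s}(p)$, and let it be
linear in $d(p,\cdot)$ in between. Integration by parts gives
\[
 \int_M\eta\Div Z\,d\mu\le\beta(r+s)\,\frac{V_p(r+s)-V_p(r)}s .
\]
Let $s\downarrow0$ at a point where the monotone function $V_p$ is
differentiable.
\end{proof}

\section{Proof of Theorem~\ref{thm:cmc}}\label{sec:cmc}

In this section $H$ and $S$ are constant, and $S>0$.

\subsection{A harmonic map}
By \eqref{XN},
\[
 \begin{pmatrix}\Delta X&\Delta N\\ \Box X&\Box N\end{pmatrix}
 =\begin{pmatrix}H&-S\\ S&-f_3\end{pmatrix}N .
\]
By \eqref{simons}, the determinant of the coefficient matrix is
\begin{equation}\label{simons-cmc}
 S^2-Hf_3=|\nabla h|^2 .
\end{equation}
The elimination in \cite{CLW} combines the two rows of the analogous system.
Then $f_3$ appears as a coefficient and has to be constant. We combine the
two columns instead, with coefficients that involve only $H$ and $S$.

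\begin{lemma}\label{lem:Y}
The map $Y=X+\dfrac HSN$ satisfies
\begin{equation}\label{Y}
 \Delta Y=0,\qquad \Box Y=\frac{|\nabla h|^2}S\,N,\qquad
 dY=dX\circ\Bigl(I-\frac HSh\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
This follows from \eqref{XN}, \eqref{simons-cmc} and the Weingarten formula.
\end{proof}

The first equation in \eqref{Y} is well known. It identifies $Y$ with the
harmonic part of $X$ in Chen's decomposition \cite{Chen}.

\begin{proposition}\label{prop:max}
If $\langle Y,a\rangle$ has a local maximum for some unit vector $a$, then
$\nabla h\equiv0$.
\end{proposition}
\begin{proof}
The function $\langle Y,a\rangle$ is harmonic. By the strong maximum
principle and unique continuation, it is constant on $M$. The second
equation in \eqref{Y} then gives $|\nabla h|^2\langle N,a\rangle\equiv0$.

Suppose that $\nabla h\ne0$ on a nonempty open set. There
$\langle N,a\rangle=0$, so $\langle X,a\rangle=\langle Y,a\rangle$ is
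constant and $a^\top=0$. Hence $a=0$, which is absurd.
\end{proof}

\subsection{Limits with parallel second fundamental form}
Proposition~\ref{prop:max} will be applied to a limit. To return from the
limit to $M$, we must show that the spheres and cylinders are isolated. We
begin with an algebraic fact.

\begin{lemma}\label{lem:algebra}
Let $h$ be a symmetric $n\times n$ matrix with $\tr h=\tr h^2=k$, where $k$
is an integer and $1\le k\le n$. Put $E=h-h^2$. Then
\begin{equation}\label{algebra}
 \Bigl|\,k-\tr h^3-\frac32\tr\bigl((I-2h)E^2\bigr)\Bigr|\le C(n)|E|^3 .
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues satisfy $|\lambda_i|\le\sqrt n$. The left side of
\eqref{algebra} is therefore bounded, and we may assume $|E|<1/(4n)$.

Let $\chi_i\in\{0,1\}$ be nearest to $\lambda_i$. Then
\[
 |\lambda_i-\chi_i|\le2|\lambda_i(1-\lambda_i)|\le2|E| .
\]
So the integer $\sum_i\chi_i$ differs from $k$ by less than $1$, and hence
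equals $k$. Consider
\[
 Q(t)=10t^3-15t^4+6t^5=3t^2-2t^3-3(1-2t)(t-t^2)^2 .
\]
We have $Q(0)=0$, $Q(1)=1$ and $Q'(t)=30t^2(1-t)^2$. Consequently
$|Q(\lambda_i)-\chi_i|\le C|E|^3$. Summing over $i$, we obtain
\[
 3k-2\tr h^3-3\tr\bigl((I-2h)E^2\bigr)=k+O(|E|^3),
\]
which is \eqref{algebra}.
\end{proof}

\begin{proposition}\label{prop:isolated}
Let $(M_\nu,p_\nu)$ be complete hypersurfaces of $\R^{n+1}$ with the same
constants $H$ and $S>0$. Suppose that $\nabla h\not\equiv0$ on each $M_\nu$.
Then $\nabla h\not\equiv0$ on every limit of $(M_\nu,p_\nu)$.
\end{proposition}
\begin{proof}
Suppose that $\nabla h\equiv0$ on a limit $M_\infty$. By \eqref{Deltah},
$Hh^2=Sh$ on $M_\infty$, so $H\ne0$. Reverse all normals if necessary and
rescale all the hypersurfaces by one factor, so that $H=S$. On $M_\infty$,
the operator $h$ is then a parallel orthogonal projection. Thus $H=S=k$,
where the integer $k\ge1$ is its rank.

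\smallskip\noindent\textit{Step 1. Estimates on $M_\nu$.}
Put $E=h-h^2$. All constants in this step are independent of $\nu$.
By \eqref{simons-cmc} and Lemma~\ref{lem:algebra},
\begin{equation}\label{gradE}
 |\nabla h|^2=k(k-f_3)=\frac{3k}2\tr\bigl((I-2h)E^2\bigr)+O(|E|^3).
\end{equation}
Since $E$ is bounded, $|\nabla h|\le C|E|$. Hence $|\nabla E|\le C|E|$, and
integration along geodesics gives
\begin{equation}\label{harnack}
 |E|(q)\le e^{Cd(p_\nu,q)}\varepsilon_\nu,\qquad
 \text{where }\varepsilon_\nu=|E|(p_\nu).
\end{equation}
If $\varepsilon_\nu=0$, then $E$ and $\nabla h$ vanish identically on
$M_\nu$, contrary to the hypothesis. So $\varepsilon_\nu>0$. Moreover
$\varepsilon_\nu\to0$, because $E=0$ on $M_\infty$.

Equation \eqref{Deltah} reads $\Delta h=k(h^2-h)$. Differentiate it and
commute derivatives by the Gauss equation. We obtain a linear homogeneous
system
\[
 \Delta(\nabla h)=\mathcal A(h)\,\nabla h,
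\]
where $\mathcal A(h)$ is polynomial in $h$. By \eqref{bounds}, the interior
Schauder estimates apply uniformly. For every $m\ge1$, they give
\begin{equation}\label{schauder}
 |\nabla^mh|(q)\le C_m'\sup_{B_1(q)}|\nabla h|
 \le C_m''e^{Cd(p_\nu,q)}\varepsilon_\nu .
\end{equation}
Finally, \eqref{Boxh} and \eqref{gradE} give
\[
 \Box h=-kE+(k-f_3)h+O(|\nabla h|^2)=-kE+O(|E|^2).
\]
Since $E$ commutes with $h$, it follows that
\begin{equation}\label{BoxE}
 \Box E=\Box h-h\,\Box h-(\Box h)h+O(|\nabla h|^2)
 =-k(I-2h)E+O(|E|^2).
\end{equation}

\smallskip\noindent\textit{Step 2. The normalized limit.}
By \eqref{harnack} and \eqref{schauder}, along a subsequence we have smooth
local convergence
\[
 \varepsilon_\nu^{-1}E\longrightarrow F,\qquad
 \varepsilon_\nu^{-1}\nabla h\longrightarrow T
\]
on $M_\infty$. The tensor $F$ is symmetric and commutes with $h$, and
$|F|(p_\infty)=1$. The tensor $T$ is totally symmetric. Write $T_l$ for the
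matrix $(T_{ijl})_{i,j}$. The definition of $E$ and equations \eqref{gradE}
and \eqref{BoxE} pass to the limit as
\begin{equation}\label{limit-system}
\begin{gathered}
 \nabla_lF=T_l-hT_l-T_lh,\qquad \Box F=-k(I-2h)F,\\
 |T|^2=\frac{3k}2\tr\bigl((I-2h)F^2\bigr).
\end{gathered}
\end{equation}
Let $P=I-h$ and $A=PFP=PF$. The projection $P$ is parallel and $Ph=0$.
Hence \eqref{limit-system} implies
\begin{equation}\label{A-system}
 \nabla_lA=PT_lP,\qquad \Box A=-kA,\qquad
 |T|^2=\frac{3k}2\bigl(2|A|^2-|F|^2\bigr).
\end{equation}

\smallskip\noindent\textit{Step 3. A superharmonic function.}
Choose the frame so that $e_1,\ldots,e_k$ span the image of $h$. In $|T|^2$,
the index $\le k$ of a component with exactly one such index can stand in
three positions. Therefore
\[
 \sum_{l\le k}|\nabla_lA|^2=\sum_{l\le k}\ \sum_{i,j>k}T_{ijl}^2
 \le\frac13|T|^2 .
\]
Combining this with \eqref{A-system}, we obtain
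\begin{equation}\label{superharmonic}
 \Box|A|^2=2\sum_{l\le k}|\nabla_lA|^2-2k|A|^2
 \le k\bigl(2|A|^2-|F|^2\bigr)-2k|A|^2=-k|F|^2 .
\end{equation}

The image of $h$ is a parallel distribution. Its leaf $\Lambda$ through
$p_\infty$ is complete and totally geodesic, and $\Box$ restricts to the
Laplacian of $\Lambda$. If $k\ge2$, then $\Lambda$ has constant curvature
$1$ and is compact. If $k=1$, then $\Lambda$ is a circle or a line. In all
cases, a nonnegative superharmonic function on $\Lambda$ is constant. So
\eqref{superharmonic} forces $F(p_\infty)=0$. This contradicts
$|F|(p_\infty)=1$.
\end{proof}

\subsection{The harmonic map spreads in every direction}

\begin{proposition}\label{prop:spread}
Let $M$ be complete with $\nabla h\not\equiv0$. There is $\delta>0$ with the
following property. For every $p\in M$ and every unit vector $a$, some
$q\in B_1(p)$ satisfies
\begin{equation}\label{spread}
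 \langle Y(q)-Y(p),a\rangle\ge\delta .
\end{equation}
\end{proposition}
\begin{proof}
Otherwise there are points $p_\nu$ and unit vectors $a_\nu$ with
\[
 \langle Y-Y(p_\nu),a_\nu\rangle<1/\nu\qquad\text{on }B_1(p_\nu).
\]
Pass to a subsequence with $a_\nu\to a$, and take a limit of $(M,p_\nu)$.
On this limit, $\langle Y,a\rangle$ has a local maximum at $p_\infty$.
Proposition~\ref{prop:max} gives $\nabla h\equiv0$ on $M_\infty$. This
contradicts Proposition~\ref{prop:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cmc}]
It suffices to prove $\nabla h\equiv0$. Suppose not. Then $S>0$, and
Proposition~\ref{prop:spread} applies. By \eqref{Y}, the map $Y$ is
Lipschitz with constant $L=1+|H|/\sqrt S$. In particular $\delta\le L$.
Put $D=L^2/\delta$.

Fix $p\in M$ and $x\in\R^{n+1}$, and let $\ell=|x-Y(p)|$. If $\ell\ge D$,
apply \eqref{spread} with $a=(x-Y(p))/\ell$. We find $q\in B_1(p)$ with
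\[
 |x-Y(q)|^2\le\ell^2-2\delta\ell+L^2\le\ell^2-\delta\ell
 \le\Bigl(\ell-\frac\delta2\Bigr)^2 .
\]
Thus the distance to $x$ drops by at least $\delta/2$. We repeat this step
as long as the distance is at least $D$. After at most $2\ell/\delta$ steps,
we reach a point $q$ with
\begin{equation}\label{dense}
 |x-Y(q)|<D,\qquad d(p,q)\le\frac2\delta\,|x-Y(p)| .
\end{equation}
Since $|X-Y|=|H|/S$, every point of $\R^{n+1}$ is within distance $D+|H|/S$
of $X(M)$. Hence (ii) fails.

Next let $q_1,\ldots,q_m$ be a maximal subset of $B_r(p)$ with mutual
distances at least $2$. By \eqref{dense}, the Euclidean balls of radius
$D+2L$ about the points $Y(q_i)$ cover the ball of radius $\delta r/2$ about
$Y(p)$. The intrinsic balls $B_1(q_i)$ are disjoint. By \eqref{bounds},
\[
 V_p(r+1)\ge vm\ge v\Bigl(\frac{\delta r}{2D+4L}\Bigr)^{n+1}.
\]
Hence (i) fails as well. This contradiction proves the theorem.
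\end{proof}

\section{Proof of Theorem~\ref{thm:sphere}}\label{sec:sphere}

The Simons identity in the sphere is $|\nabla h|^2=S(S-n)$. So $S>0$ implies
$S\ge n$. Dilating by $\sqrt S$, we obtain a minimal hypersurface of
$S^{n+1}(\sqrt S)$ with $|h|^2=1$. Lemma~\ref{lem:bounds} applies to it with
constants depending only on $n$. We work with this normalization.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose that the first assertion fails. Then there are normalized
hypersurfaces $X_\nu:M_\nu\to S^{n+1}(\sqrt{S_\nu})$ and points $x_\nu$ of
these spheres with
\[
 d_\nu=\operatorname{dist}\bigl(x_\nu,X_\nu(M_\nu)\bigr)\longrightarrow\infty .
\]
Necessarily $S_\nu\to\infty$. Choose $p_\nu$ with
$\operatorname{dist}(x_\nu,X_\nu(p_\nu))<d_\nu+1$. Let $\gamma_\nu$ be a
minimizing unit speed geodesic from $X_\nu(p_\nu)$ to $x_\nu$. For
$1<t<d_\nu$, the triangle inequality shows that the open ball of radius
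$t-1$ about $\gamma_\nu(t)$ misses $X_\nu(M_\nu)$.

Regard $M_\nu$ as a submanifold of $\R^{n+2}$, and take a limit of
$(M_\nu,p_\nu)$. Along a subsequence, the translated spheres converge to a
hyperplane $\R^{n+1}$, and $\gamma_\nu$ converges to a ray $t\mapsto ta$.
The limit $M_\infty$ is a complete minimal hypersurface of $\R^{n+1}$ with
$|h|^2=1$. For every $t>1$, its image misses the open ball of radius $t-1$
about $ta$. By Theorem~\ref{thm:cmc}\,(ii), it is congruent to one of
\eqref{standard}. Being minimal, it is a hyperplane. This contradicts
$|h|^2=1$, and proves the first assertion with some constant $C_0(n)$.

Now let $M$ be closed. In the normalized metric, choose a maximal set of $m$
points with mutual distances at least $2$. The balls of radius $C_0(n)+2$
about their images cover $S^{n+1}(\sqrt S)$. Hence $m\ge c(n)S^{(n+1)/2}$.
The normalized volume of $M$ is $S^{n/2}\Vol(M)$, so \eqref{bounds} gives
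\[
 S^{n/2}\Vol(M)\ge vm\ge v\,c(n)S^{(n+1)/2}.
\]
This is the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:expander}}\label{sec:expander}

Let $M$ be a complete self-expander with constant $S$, and put
$x_l=\langle X,e_l\rangle$. Differentiating $H=\langle X,N\rangle$, we get
\[
 H_{,i}=-\sum_lh_{il}x_l,\qquad x_{l,j}=\delta_{lj}+Hh_{lj},\qquad
 H_{,ij}=-\sum_lh_{ijl}x_l-h_{ij}-H(h^2)_{ij}.
\]
Since $\nabla S=0$, these formulas and \eqref{simons} give
\begin{equation}\label{expander}
 \Div X^\top=n+H^2,\qquad \Box H=-S-Hf_3,\qquad |\nabla h|^2=S(S+1).
\end{equation}

\subsection{A divergence identity}

\begin{proposition}\label{prop:expander-growth}
If $S>0$, there is $\gamma=\gamma(n,S)>0$ such that, for every $p\in M$,
\[
 \liminf_{r\to\infty}\frac{\log V_p(r)}{\log r}\ge n+\gamma .
\]
\end{proposition}
\begin{proof}
Let $W=(HI-h)\nabla H$. By the Codazzi equation, the tensor $HI-h$ is
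divergence free. Hence \eqref{expander} gives
\[
 \Div W=H\Delta H-\Box H=S+H(\Delta H+f_3).
\]
By Lemma~\ref{lem:bounds}, $W$ is bounded, and $|\Delta H+f_3|\le K$ for
some $K=K(n,S)>0$. Put
\[
 Z=X^\top+\frac{2S}{K^2}W,\qquad \gamma=\frac{S^2}{K^2}.
\]
Then
\[
 \Div Z\ge n+H^2-\frac{2S}K|H|+\frac{2S^2}{K^2}\ge n+\gamma .
\]
Also $|Z|\le r+b$ on $B_r(p)$, with $b$ independent of $r$.
Lemma~\ref{lem:flux} yields
\[
 (n+\gamma)V_p(r)\le(r+b)V_p'(r)\qquad\text{for almost every }r>0 .
\]
Therefore $V_p(r)\ge V_p(1)\bigl((r+b)/(1+b)\bigr)^{n+\gamma}$ for $r\ge1$.
\end{proof}

\subsection{The limit at infinity in dimension three}
The limit at infinity need not be a self-expander, but it inherits the last
identity in \eqref{expander}. We exclude it by counting umbilic points, in
the spirit of Hopf \cite{Hopf}.

\begin{lemma}\label{lem:surface}
No complete surface $\Sigma$ in $\R^3$ has constant $S$ and
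$\inf_\Sigma|\nabla h|>0$.
\end{lemma}
\begin{proof}
Suppose that $\Sigma$ is such a surface. Then $S>0$. Define a continuous
function $\theta:\Sigma\to[0,\pi]$ by $H=\sqrt{2S}\cos\theta$. The principal
curvatures are
\[
 \lambda_1=\sqrt{S/2}\,(\cos\theta+\sin\theta),\qquad
 \lambda_2=\sqrt{S/2}\,(\cos\theta-\sin\theta).
\]
The umbilic set is $U_0\cup U_\pi$, where $U_0=\{\theta=0\}$ and
$U_\pi=\{\theta=\pi\}$.

At an umbilic point, $H^2$ takes its largest possible value $2S$, so
$\nabla H=0$. Put $\alpha=h_{111}$ and $\beta=h_{112}$ there. Then
$4(\alpha^2+\beta^2)=|\nabla h|^2>0$. In normal coordinates $y$ and a
radially parallel frame,
\[
 h_{11}-h_{22}=2(\alpha y_1+\beta y_2)+O(|y|^2),\qquad
 2h_{12}=2(\beta y_1-\alpha y_2)+O(|y|^2).
\]
The linear part has negative determinant. Hence the umbilic point is
isolated, and the principal line fields have index $-\frac12$ at it. Since
$2S-H^2=(h_{11}-h_{22})^2+4h_{12}^2$, it is also a nondegenerate extremum of
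$H$.

Away from the umbilic points, $\theta$ is smooth, and
$d\lambda_1=\lambda_2\,d\theta$, $d\lambda_2=-\lambda_1\,d\theta$. In a
principal frame,
\[
 |\nabla h|^2=h_{111}^2+3h_{112}^2+3h_{221}^2+h_{222}^2\le3S|\nabla\theta|^2 .
\]
So the vector field $-\nabla\theta/|\nabla\theta|^2$ has length at most some
constant $C$. Along its trajectories, $\theta$ decreases at unit rate. By
completeness, the trajectory from a non-umbilic point $q$ converges, in time
$\theta(q)$, to a point $\zeta(q)\in U_0$ with
\[
 d(q,\zeta(q))\le C\theta(q)\le C\pi .
\]
Put $\zeta(q)=q$ for $q\in U_0$. Since $U_0$ is discrete, the first
inequality shows that $\zeta$ is constant near each point of $U_0$. By
continuity of the flow, $\zeta$ is locally constant on
$\Sigma\setminus U_\pi$. This set is connected and dense, because $U_\pi$ is
discrete. Hence $U_0$ is a single point and $\Sigma$ is compact. Reversing
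the normal shows that $U_\pi$ is a single point too.

Thus $\nabla H$ has exactly two zeros, each of index $1$. The
Poincar\'e--Hopf theorem gives $\chi(\Sigma)=2$. Applied to a principal line
field, it gives $\chi(\Sigma)=-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
If $S=0$, then $X(M)$ is a hyperplane, and it contains the origin because
$\langle X,N\rangle=H=0$. Suppose that $S>0$.
Proposition~\ref{prop:expander-growth} excludes \eqref{expander-growth}, so
$n\le3$. Taking a product with $\R$ if $n=2$, we may assume $n=3$.

We first show that $|X|$ is unbounded. Otherwise apply
Theorem~\ref{thm:compact}, without translating, at points where $|X|$ tends
to its supremum. The limit is a self-expander on which $|X|^2$ attains a
maximum. This is impossible, since $\Delta|X|^2=2(n+H^2)>0$.

Choose $p_\nu$ with $|X(p_\nu)|\to\infty$ and
$a_\nu=X(p_\nu)/|X(p_\nu)|\to a$. Let $M_\infty$ be a limit of $(M,p_\nu)$.
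On $B_r(p_\nu)$,
\[
 |\langle a_\nu,N\rangle|
 =\frac{|H-\langle X-X(p_\nu),N\rangle|}{|X(p_\nu)|}
 \le\frac{\sqrt{3S}+r}{|X(p_\nu)|}\longrightarrow0 .
\]
Hence $a$ is everywhere tangent to $M_\infty$. It defines a parallel vector
field, so $M_\infty=\Sigma\times\R a$ for a complete surface $\Sigma$
immersed in $a^\perp\cong\R^3$. By \eqref{expander}, the surface $\Sigma$
has $|h|^2=S$ and $|\nabla h|^2=S(S+1)>0$. This contradicts
Lemma~\ref{lem:surface}.
\end{proof}

\section{Proof of Theorem~\ref{thm:translator}}\label{sec:translator}

\begin{proposition}\label{prop:translator}
Let $M$ be a complete translating soliton with constant $S$. Suppose that
$r^{-1}\log V_p(r)\to0$ for some $p$. Then, for suitable points $q_\nu$,
some limit of $(M,q_\nu)$ is a product $\Sigma^{n-1}\times\R w$, where
$\Sigma$ is a complete minimal hypersurface of $w^\perp$ with $|h|^2=S$.
\end{proposition}
\begin{proof}
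We have $|w^\top|\le1$ and $\Div w^\top=H\langle w,N\rangle=H^2$. Suppose
that $\int_{B_1(q)}H^2\,d\mu\ge\delta>0$ for every $q\in M$. Integrating
over $q\in B_r(p)$ and using Fubini's theorem and \eqref{bounds}, we obtain
\[
 \delta V_p(r)\le v^{-1}\int_{B_{r+1}(p)}H^2\,d\mu .
\]
By Lemma~\ref{lem:flux}, $V_p'(s)\ge v\delta V_p(r)$ for almost every
$s\in(r+1,r+2)$. Thus
\[
 V_p(r+2)\ge(1+v\delta)V_p(r),
\]
and the volume grows exponentially. This is contrary to the hypothesis.

Hence there are points $q_\nu$ with $\int_{B_1(q_\nu)}H^2\,d\mu\to0$. A
limit of $(M,q_\nu)$ is a translating soliton with $H=0$ on a unit ball. It
is real analytic, so $\langle w,N\rangle=H\equiv0$. Therefore it splits off
the line $\R w$, and the other factor is minimal with $|h|^2=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translator}]
Under either hypothesis, Proposition~\ref{prop:translator} provides a
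minimal limit $M_\infty=\Sigma\times\R w$ with $|h|^2=S$.

In case (i), the volume bound does not depend on the center, so it passes to
$M_\infty$. By Theorem~\ref{thm:cmc}\,(i), $M_\infty$ is a hyperplane.

In case (ii), $\Sigma\times\R^{4-n}$ is a complete minimal hypersurface of
$\R^4$ with constant scalar curvature. Cheng--Wan \cite{ChengWan} proved
that every such hypersurface is a hyperplane.

In both cases $S=0$. So $X(M)$ is a hyperplane, and
$\langle w,N\rangle=H=0$ shows that it is parallel to $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} S. Ancari and X. Cheng, \emph{Some rigidity properties for
$\lambda$-self-expanders}, Nonlinear Anal. \textbf{230} (2023).

\bibitem{Chen} B.-Y. Chen, \emph{Some open problems and conjectures on
submanifolds of finite type}, Soochow J. Math. \textbf{17} (1991), 169--188.

\bibitem{CLWscalar} Q.-M. Cheng, F. Li and G. Wei, \emph{Complete
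self-shrinkers with positive scalar curvature}, arXiv:2609.12794.

\bibitem{CLW} Q.-M. Cheng, F. Li and G. Wei, \emph{Rigidity of complete
self-shrinkers}, arXiv:2611.19462.

\bibitem{ChengWan} Q.-M. Cheng and Q.-R. Wan, \emph{Complete hypersurfaces
of $\R^4$ with constant mean curvature}, Monatsh. Math. \textbf{118} (1994),
171--204.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant
scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{CCL} X. Cheng, Y. Chen and T. Li, \emph{Local rigidity of constant
mean curvature hypersurfaces in space forms (II)}, arXiv:2609.13949.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for
hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991),
547--569.

\bibitem{FN} F. Fontenele and R. A. N\'u\~nez, \emph{A characterization of
round spheres in space forms}, Pacific J. Math. \textbf{297} (2018), 67--78.

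\bibitem{FY} Y. Fu and D. Yang, \emph{Complete self-shrinkers with constant
norm of the second fundamental form in $\R^4$}, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao, \emph{Rigidity of three-dimensional
self-shrinkers with constant norm of the second fundamental form},
arXiv:2610.18947.

\bibitem{Hopf} H. Hopf, \emph{Differential Geometry in the Large}, Lecture
Notes in Math. \textbf{1000}, Springer, 1983.

\bibitem{HY} W.-Y. Hsiang and W.-C. Yu, \emph{A generalization of a theorem
of Delaunay}, J. Differential Geom. \textbf{16} (1981), 161--177.

\bibitem{Lawson} H. B. Lawson, Jr., \emph{Local rigidity theorems for
minimal hypersurfaces}, Ann. of Math. (2) \textbf{89} (1969), 187--197.

\bibitem{Leite} M. L. Leite, \emph{Rotational hypersurfaces of space forms
with constant scalar curvature}, Manuscripta Math. \textbf{67} (1990),
285--304.

\bibitem{LQ} T. Li and M. Qi, \emph{Rigidity of closed
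$\lambda$-self-expanders}, arXiv:2608.28307.

\bibitem{LQL} X. Li, R. Qiao and Y. Liu, \emph{On the complete
$2$-dimensional $\lambda$-translators with a second fundamental form of
constant length}, Acta Math. Sci. Ser. B \textbf{40} (2020), 1897--1914.

\bibitem{LW} Z. Li and G. Wei, \emph{A rigidity theorem of self-expander},
preprint, 2023.

\bibitem{LX} Z. Li and C. Xing, \emph{Rigidity and classification of
complete translating solitons and self-expanders with constant curvature in
$\R^4$}, arXiv:2611.20763.

\bibitem{NS} K. Nomizu and B. Smyth, \emph{A formula of Simons' type and
hypersurfaces with constant mean curvature}, J. Differential Geom.
\textbf{3} (1969), 367--377.

\bibitem{Nunez} R. A. N\'u\~nez, \emph{On complete hypersurfaces with
constant mean and scalar curvatures in Euclidean spaces}, Proc. Amer. Math.
Soc. \textbf{145} (2017), 2677--2688.

\bibitem{Okumura} M. Okumura, \emph{Hypersurfaces and a pinching problem on
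the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

\bibitem{Smith} G. Smith, \emph{An Arzela--Ascoli theorem for immersed
submanifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007),
817--866.

\end{thebibliography}
\end{document}
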